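# A short proof that twisting makes every gluing of pants complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Šarić proved that hyperbolic pairs of pants, with any cuff lengths and any gluing pattern, can be glued with twists that make the surface geodesically complete once funnels are added. We give a short direct proof. We always attach the next pair of pants at the boundary point nearest a base point, and then count disjoint discs. The proof also shows that the ball of radius $R$ about the base point meets at most $10e^R$ pairs of pants. As a uniform bound, this is optimal up to a constant factor.

## 1. Introduction

A *pair of pants* is a metrically complete hyperbolic three-holed sphere in which each hole is a cusp or is bounded by a closed geodesic, called a *cuff*. A *hyperbolic surface with a pants decomposition* is an oriented surface built from finitely or countably many pairs of pants by pairing some cuffs of equal length and gluing each pair by an isometry. Two cuffs of the same pair of pants may be paired. Unpaired cuffs form the boundary. We assume that the surface is connected, since components can be treated separately.

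Changing the *twist* along a cuff means composing the gluing isometry with a rotation of the cuff. A suitable twist therefore identifies any given point of a cuff with any given point of its partner. A *funnel* is the complete hyperbolic half-cylinder bounded by a closed geodesic.

**Theorem.** *Let $X'$ be a hyperbolic surface with a pants decomposition, not necessarily complete. Let $x$ be an interior point of one of its pairs of pants. Then the twists can be chosen so that the surface $X$ obtained by regluing, and attaching a funnel to each unpaired cuff, satisfies the following.*

1. *$X$ is geodesically complete.*
2. *For every $R\ge 0$, the closed ball of radius $R$ about $x$ in $X$ meets at most $10e^R$ of the pairs of pants.*

There is no restriction on the cuff lengths, the genus or the space of ends.

### Previous results

Basmajian [3] showed that infinite gluings of pants can be incomplete. Álvarez and Rodríguez [2] proved that they can always be completed by attaching funnels and half-planes. If the cuff lengths are bounded above, every choice of twists gives a metrically complete surface [1]. Matsuzaki [9] constructed complete examples with unbounded cuffs.

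Part 1 is the theorem of Basmajian and Šarić [4, Theorem 1, restated as Theorem 5.1]. Theirs is the only proof of the general statement that I know. They take a countable dense family of rays orthogonal to a closed geodesic and, using limit sets, choose twists inductively to trap these rays in finite subsurfaces. They then exclude half-planes through a characterization of "visible ends". That step rests on the Álvarez–Rodríguez structure theorem, which they prove with an infinite combination theorem for Fuchsian groups.

Hakobyan, Pandazis and Šarić [8] later obtained a stronger conclusion, ergodicity of the geodesic flow, for surfaces with countably many ends. In general their construction changes the cuff lengths, so it does not give part 1.

### What is new

The contribution of this paper is the proof of part 1, together with the bound in part 2 and its sharpness. The proof uses no completion of an incomplete surface, no infinitely generated Fuchsian group, no ends and no family of rays. It needs only the incircle of an ideal triangle and a comparison of areas of discs.

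Choosing the twists inductively is an idea of [4]. The nearest-first order is that of Dijkstra's algorithm [7], and a similar order is used in [5] to explore random gluings of pants. The disc count is the usual packing argument.

## 2. A marked point on each cuff

All surfaces carry their path metrics. Besides the Hopf–Rinow theorem, we use one textbook fact (see [6, §1.4]).

> **(F)** Let $Y$ be a connected surface glued from *finitely many* pairs of pants and funnels. Then its universal cover $\widetilde Y$ is isometric to a closed convex subset of $\mathbb H^2$. The boundary of this subset consists of complete geodesics, namely the lifts of the components of $\partial Y$.

In particular, closed balls in $Y$ are compact.

Put $r=\tfrac12\log 3$. This is the radius of the circle inscribed in an ideal triangle. Indeed, in the upper half-plane, the incircle of the triangle with vertices $-1,1,\infty$ has the segment from $i$ to $3i$ as a diameter.

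**Lemma.** *For each cuff $c$ of a pair of pants $P$, there are points $q_c\in c$ and $z_c\in P$ with*
$$d(z_c,q_c)\le r\le d(z_c,\partial P).$$

*Proof.* Let $L\subset\partial\widetilde P$ be a lift of $c$. Since $\pi_1(P)$ is not cyclic, $c$ has another lift, and one endpoint $\xi$ of that lift is not an endpoint of $L$. Being closed and convex, $\widetilde P$ contains the ideal triangle with side $L$ and opposite vertex $\xi$. The incircle of this triangle touches $L$. Its centre is at distance $r$ from the point of tangency, and at distance at least $r$ from $\partial\widetilde P$. Let $z_c$ and $q_c$ be the projections to $P$ of the centre and the point of tangency. ∎

Fix such points for every cuff of every pair of pants.

## 3. Proof of the Theorem

### The construction

Take $X'$ apart into its pairs of pants. We reassemble them in an order $P_0,P_1,\dots$, producing connected surfaces $Y_0\subset Y_1\subset\cdots$. The surface $Y_n$ consists of $P_0,\dots,P_n$, with all paired cuffs among them glued and with funnels on their unpaired cuffs. Thus $\partial Y_n$ is a finite union of cuffs, each paired with a cuff of an unused pair of pants.

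Let $P_0$ be the pair of pants containing $x$. If two of its cuffs are paired, keep their original twist. This defines $Y_0$.

Suppose $Y_{n-1}$ has been built. If its boundary is empty, stop. Otherwise apply the following rule.

> **Rule.** Let $p_n$ be a point of $\partial Y_{n-1}$ nearest to $x$ in $Y_{n-1}$, and let $R_n$ be its distance from $x$. The cuff through $p_n$ is paired with a cuff $c$ of an unused pair of pants, which we call $P_n$. Glue these two cuffs with the twist that puts $q_c$ at $p_n$.

Write $z_n=z_c$. Make any other required gluings of $P_n$, to itself or to $Y_{n-1}$, with the original twists, and attach funnels to its unpaired cuffs. This defines $Y_n$.

Let $X=\bigcup_n Y_n$. A path from $x$ cannot leave $Y_{n-1}$ without first reaching $\partial Y_{n-1}$. Hence:

$$\text{every path in $X$ from $x$ of length less than $R_n$ stays in } Y_{n-1}\setminus\partial Y_{n-1}. \tag{1}$$

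The set in (1) is disjoint from $\partial Y_n$, so $R_n\le R_{n+1}$.

### The disc count

In $Y_n$, the points $z_1,\dots,z_n$ lie within distance $R_n+r$ of $x$, because
$$d(x,z_k)\le d(x,p_k)+d(p_k,z_k)\le R_k+r\le R_n+r .$$
They are also pairwise at least $2r$ apart. Indeed, by the Lemma, the open ball of radius $r$ about $z_k$ lies in the interior of $P_k$, so these balls are disjoint.

Lift $x$ to $\tilde x\in\widetilde Y_n\subset\mathbb H^2$, and lift each $z_k$ to a point $\tilde z_k$ within distance $R_n+r$ of $\tilde x$. By convexity, distance in $\widetilde Y_n$ equals distance in $\mathbb H^2$. The covering map does not increase distances, so the points $\tilde z_k$ are pairwise at least $2r$ apart in $\mathbb H^2$.

The $n$ open discs of radius $r$ about these points are therefore disjoint, and they lie in the disc of radius $R_n+2r$ about $\tilde x$. A hyperbolic disc of radius $\rho$ has area $2\pi(\cosh\rho-1)$. Hence

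$$n\,(\cosh r-1)\le\cosh(R_n+2r)-1. \tag{2}$$

In particular, either the construction stops or $R_n\to\infty$.

### Proof of part 1

Every component $b$ of every $\partial Y_m$ is eventually glued. Otherwise the construction would never stop, and we would have $R_n\le d_{Y_m}(x,b)$ for all $n>m$, contradicting (2).

So $X$ has no boundary, and every pair of pants adjacent to a used one is used. Since $X'$ is connected, all the pairs of pants are used. Thus $X$ is exactly $X'$, reglued with new twists and with funnels attached.

If the construction stops, closed balls in $X$ are compact by (F). If it does not stop, then $R_n\to\infty$. By (1), each bounded subset of $X$ then lies in a closed ball of some $Y_{n-1}$, which is compact by (F). In both cases $X$ is metrically complete, and so it is geodesically complete by the Hopf–Rinow theorem. ∎

### Proof of part 2

We have
$$\cosh r-1=\tfrac{2}{\sqrt3}-1>\tfrac{3}{20},\qquad 
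\cosh(R_n+2r)-1\le\tfrac32e^{R_n}-\tfrac56 .$$
So (2) gives $n+1\le 10e^{R_n}$.

Suppose $n\ge1$ and $P_n$ meets the closed ball of radius $R$ about $x$. Since $P_n$ is disjoint from $Y_{n-1}\setminus\partial Y_{n-1}$, statement (1) gives $R_n\le R$. Hence $n+1\le10e^R$. This inequality also holds for $n=0$, so at most $10e^R$ pairs of pants meet the ball. ∎

**Remark.** Step $n$ changes at most one twist, on a cuff joining $P_n$ to an earlier pair of pants. So the original twists are kept outside a spanning tree of the dual graph of the decomposition.

## 4. Sharpness of the bound

This section is not needed for the Theorem. It shows that $10e^R$ cannot be replaced by a function of smaller order that is valid for all $X'$.

**Proposition.** *For every $R>0$ there is a surface with a pants decomposition such that, for every choice of twists, every ball of radius $R$ meets at least $\cosh R-1$ pairs of pants.*

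*Proof.* Fix $\ell>4R$. Glue pairs of pants with three cuffs of length $\ell$ in the pattern of the infinite trivalent tree, with any twists. Distinct cuffs of a pair of pants are a fixed positive distance apart. So every ball meets finitely many pairs of pants, and the resulting surface $X$ is complete.

We use two standard facts about compact hyperbolic surfaces with geodesic boundary. Every noncontractible loop is freely homotopic to a closed geodesic that is no longer, and a shortest closed geodesic is simple. The only simple closed geodesics in a pair of pants are its cuffs. So every noncontractible loop in one of our pairs of pants has length at least $\ell$.

Now let $\gamma$ be a closed geodesic of $X$ that is not contained in one pair of pants. Since the gluing pattern is a tree, $\gamma$ contains an arc $a$ that enters and leaves some pair of pants $P$ through the same cuff. Close up $a$ with an arc of that cuff of length at most $\ell/2$. The resulting loop is noncontractible in $P$, because distinct geodesics of $\mathbb H^2$ meet at most once. Hence $a$, and so $\gamma$, has length at least $\ell/2$.

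Every loop in $X$ lies in a finite union of pairs of pants. It follows that every noncontractible loop in $X$ has length at least $\ell/2>2R$. Each ball of radius $R$ is therefore an embedded hyperbolic disc, of area $2\pi(\cosh R-1)$. Each pair of pants has area $2\pi$, and the claim follows. ∎
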